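\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\finish}{\hfill$\Box$\medskip}

\title{A Short Proof of the Uniform Bounds and Asymptotic Stability for One-Dimensional Viscous Heat-Conducting Gas in Unbounded Domains with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Liang proved that large solutions of the one-dimensional compressible Navier-Stokes system on the line or the half-line have a temperature that stays between two positive constants, and that they converge to equilibrium. We give a short proof of their theorem in its full generality. Their central estimate, which couples a truncated temperature equation with two nonlinear estimates for the velocity, is replaced by a second use of the entropy identity with a different weight. The uniform bounds for the specific volume are also proved, so that only the existence of the solution is quoted.
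\end{abstract}

\section{Introduction}

In the Lagrangian mass coordinate $x\in\Om\subset\mathbb R$, a one-dimensional flow of an ideal polytropic gas with viscosity and heat conduction obeys
\begin{gather}
v_t=u_x,\label{mass}\\
u_t+P_x=\mu\Big(\frac{u_x}{v}\Big)_x,\label{mom}\\
\Big(e+\frac{u^2}{2}\Big)_t+(Pu)_x=\Big(\ka\frac{\te_x}{v}+\mu\frac{uu_x}{v}\Big)_x,\label{energy}\\
P=R\te/v,\qquad e=c_v\te+\text{const}.\label{state}
\end{gather}
Here $v>0$ is the specific volume, $u$ the velocity, $\te>0$ the temperature, $P$ the pressure and $e$ the internal energy. The coefficients $\mu,\ka,R,c_v$ are positive constants. We prescribe
\begin{equation}\label{init}
(v,u,\te)(x,0)=(v_0,u_0,\te_0)(x),\qquad x\in\Om,
\end{equation}
and treat three problems together. In each of them $(v,u,\te)\to(1,0,1)$ as $|x|\to\infty$.

1) The whole line:
\begin{equation}\label{bc1}\Om=\mathbb R.\end{equation}

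2) The half-line with an insulated wall:
\begin{equation}\label{bc2}\Om=(0,\infty),\qquad u(0,t)=0,\quad\te_x(0,t)=0.\end{equation}

3) The half-line with an isothermal wall:
\begin{equation}\label{bc3}\Om=(0,\infty),\qquad u(0,t)=0,\quad\te(0,t)=1.\end{equation}

The large-data theory of this system begins with the work of Kazhikhov and Shelukhin \cite{KS} on a bounded interval. For unbounded domains we recall the existence theorem of Kazhikhov \cite{K} (see also \cite{AKM}).

\begin{lemma}\label{exist}
Suppose that
\begin{equation}\label{data}
v_0-1,\ u_0,\ \te_0-1\in H^1(\Om),\qquad\inf_\Om v_0>0,\qquad\inf_\Om\te_0>0,
\end{equation}
and that on the half-line the data are compatible with the boundary conditions. Then each of the three problems has exactly one global generalized solution such that $v,\te>0$ on $\overline\Om\times[0,\infty)$ and, for every $T>0$,
\begin{equation}\label{reg}
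\begin{cases}
v-1,\ u,\ \te-1\in L^\infty(0,T;H^1(\Om)),\quad v_t\in L^\infty(0,T;L^2(\Om)),\\
u_t,\ \te_t,\ v_{xt},\ u_{xx},\ \te_{xx}\in L^2(0,T;L^2(\Om)).
\end{cases}
\end{equation}
\end{lemma}

The bounds that come with Lemma \ref{exist} depend on $T$. Jiang \cite{J1,J2} removed this dependence for the specific volume. Li and Liang \cite{LL} then removed it for the temperature and determined the large-time behavior. Their results are collected in the following theorem, of which this paper gives a new proof.

\begin{theorem}\label{main}
Let $(v,u,\te)$ be the solution given by Lemma \ref{exist}, for any of the problems \eqref{bc1}, \eqref{bc2}, \eqref{bc3}. There is a constant $C_0$, determined by $\mu,\ka,R,c_v$, $\|(v_0-1,u_0,\te_0-1)\|_{H^1(\Om)}$, $\inf_\Om v_0$ and $\inf_\Om\te_0$, such that
\begin{equation}\label{T1}
C_0^{-1}\le v\le C_0,\qquad C_0^{-1}\le\te\le C_0\qquad\text{on }\overline\Om\times[0,\infty),
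\end{equation}
\begin{equation}\label{T2}
\sup_{t\ge0}\|(v-1,u,\te-1)\|_{H^1(\Om)}+\int_0^\infty\Big(\|v_x\|_{L^2(\Om)}^2+\|(u_x,\te_x)\|_{H^1(\Om)}^2\Big)dt\le C_0.
\end{equation}
In addition, for every $p\in(2,\infty]$,
\begin{equation}\label{T3}
\lim_{t\to\infty}\Big(\|(v-1,u,\te-1)(t)\|_{L^p(\Om)}+\|(v_x,u_x,\te_x)(t)\|_{L^2(\Om)}\Big)=0.
\end{equation}
\end{theorem}

\begin{remark}
The core of \cite{LL} is a bound for $\int_0^\infty\!\int_\Om\te_x^2$, obtained before $\te$ is known to be bounded. It comes from testing the temperature equation with $(\te-2)_+$ and the momentum equation with $2u(\te-2)_+$ and $u^3$, and from an integration by parts over the moving set $\{\te>2\}$. The recent extensions by Li and Liu \cite{LiLiu} and by Wang and Zhang \cite{WZ} still rely on this truncation argument when the conductivity is constant. The proof below uses none of these steps.
\end{remark}

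\begin{remark}
No estimate is imported from \cite{J1,J2,LL} or from the finite-time theory. Lemma \ref{exist} supplies only the solution, its positivity and its regularity.
\end{remark}

Let us describe the argument. Write $N$ for the supremum of $\te$ up to time $T$. The entropy controls the integral of $\te$ over $\{\te>4\}$, and this gives
\[
N^3\le C+C\sup_{0\le t\le T}\|\te_x\|_{L^2(\Om)}^2 .
\]
So it is enough to bound the last term by a power of $N$ smaller than $3$. The usual estimates for $v_x,u_x,\te_x$, which \eqref{T2} requires anyway, give the useless power $5$ if they start from the entropy dissipation. We therefore replace $1/\te$ in the entropy multiplier by $\max\{1/\te,1/(2\sqrt\te)\}$. This creates a single error term. It is supported in $\{\te>4\}$ and is controlled by the original dissipation, and we obtain
\[
\int_0^\infty\!\!\int_\Om\Big(\frac{u_x^2}{\te^{1/2}}+\frac{\te_x^2}{\te^{3/2}}\Big)\le C
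\]
(Lemma \ref{key}). Starting from this, the same three estimates give the power $5/2$ (Lemma \ref{deriv}).

Several ingredients have precedents. Multipliers modified at high temperature were used by Li and Xu \cite{LX}, who test with $(\te-2)_+/\te$ when the conductivity is $\te^\beta$ with $\beta\ge1$, and by Li and Liu \cite{LiLiu}, whose bounded multiplier is the closest to ours. Inequalities like \eqref{hot} and the counting of powers of $N$ occur in \cite{LL,LX,WZ}, and the three derivative estimates are the standard ones, as in \cite{LL}. Lemma \ref{vol} is Jiang's theorem. Its proof is a condensed form of the representation method of \cite{KS,J1,J2}, with a cell average as in \cite{LX} and with the times of large dissipation discarded as in \cite{LiLiu,WZ}. Restarting a comparison argument at a time of bounded dissipation, as we do for the lower bound of $\te$, also appears in \cite{LiLiu,WZ}. What is new, to our knowledge, is the observation that one reweighted entropy identity already closes the derivative estimates for constant conductivity, so that the central estimate of \cite{LL} can be omitted.

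\section{Proof of Theorem \ref{main}}

The letters $C,c,c_1,A,K,L$ denote positive constants with the same dependence as $C_0$; the values of $C$ and $c$ may change from line to line. We write $\|\cdot\|$ for the norm of $L^2(\Om)$, and we shall use
\begin{equation}\label{sob}
\|g\|_{L^\infty(\Om)}^2\le2\|g\|\,\|g_x\|,\qquad g\in H^1(\Om).
\end{equation}
By \eqref{reg}, the functions $v-1,u,\te-1$ belong to $C([0,T];H^1(\Om))$. Hence $v$ and $\te$ are continuous and tend to $1$ at infinity uniformly in $t\in[0,T]$. Being positive, they are bounded above and away from zero on $\overline\Om\times[0,T]$. These $T$-dependent bounds justify the calculations below but never enter a constant. Subtracting $u$ times \eqref{mom} from \eqref{energy} gives
\begin{equation}\label{temp}
c_v\te_t=\ka\Big(\frac{\te_x}{v}\Big)_x+\frac{\mu u_x^2-R\te u_x}{v}.
\end{equation}

The first lemma is the entropy identity, written for a general weight.

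\begin{lemma}\label{ent}
Let $\psi$ be continuous and piecewise $C^1$ on $(0,\infty)$, with $\psi(1)=1$, and set
\[
E_\psi(t)=\int_\Om\Big(\frac{u^2}{2}+R(v-\ln v-1)+c_v\int_1^{\te}(1-\psi(z))\,dz\Big)dx.
\]
Then
\begin{equation}\label{id}
\frac{dE_\psi}{dt}+\int_\Om\frac{\mu\psi(\te)u_x^2-\ka\psi'(\te)\te_x^2}{v}=R\int_\Om\big(\te\psi(\te)-1\big)\frac{u_x}{v}.
\end{equation}
In particular, with $D(t)=\int_\Om\te_x^2/(v\te^2)\,dx$,
\begin{equation}\label{basic}
\sup_{t\ge0}\int_\Om\Big(u^2+(v-\ln v-1)+(\te-\ln\te-1)\Big)+\int_0^\infty D\,dt\le C.
\end{equation}
\end{lemma}

\pf Add $R(1-1/v)$ times \eqref{mass}, $u$ times \eqref{mom}, and $1-\psi(\te)$ times \eqref{temp}. The result is the pointwise form of \eqref{id}, with the additional term
\[
\Big(u\Big(\mu\frac{u_x}{v}-P+R\Big)+\ka\big(1-\psi(\te)\big)\frac{\te_x}{v}\Big)_x
\]
on the right. The flux in this term vanishes at infinity, and it vanishes at $x=0$ under \eqref{bc2} or \eqref{bc3}. This proves \eqref{id}. For $\psi(z)=1/z$ the right side of \eqref{id} is zero, and $E_\psi(0)\le C$ because $z-\ln z-1\le(z-1)^2/z$. This gives \eqref{basic}. \finish

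We note two consequences of \eqref{basic}. Since $z+|\ln z|\le3(z-\ln z)$, every interval $I\subset\overline\Om$ of length one satisfies
\begin{equation}\label{cell}
\int_I\big(v+\te+|\ln v|+|\ln\te|\big)\le C.
\end{equation}
Since $z\le4(z-\ln z-1)$ for $z\ge4$, we also have $\int_{\{\te>4\}}\te\,dx\le C$. Integrating from infinity and using the Cauchy-Schwarz inequality, we find for $a=1/2$ and $a=3/2$ that
\begin{equation}\label{hot}
\sup_{x\in\Om}(\te^a-4^a)_+\le a\int_{\{\te>4\}}\te^{a-1}|\te_x|\le C\Big(\int_\Om\te^{2a-3}\te_x^2\Big)^{1/2}.
\end{equation}

We now bound the specific volume.

\begin{lemma}\label{vol}
We have $c\le v\le C$ on $\overline\Om\times[0,\infty)$.
\end{lemma}

\pf Fix a closed interval $I\subset\overline\Om$ of length one, let $x\in I$, and put $m(t)=\max_Iv(\cdot,t)$. Comparing $\ln\te$ and $\sqrt\te$ with their means over $I$, we get from \eqref{cell}
\begin{gather}
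|\ln\te(x,t)|\le C+D^{1/2}\Big(\int_Iv\Big)^{1/2}\le C\big(1+D(t)^{1/2}\big),\label{log}\\
\sqrt{\te(x,t)}\le C+D^{1/2}\Big(\int_Iv\te\Big)^{1/2}\le C\big(1+D(t)m(t)\big)^{1/2}.\label{root}
\end{gather}
Equation \eqref{mom} reads $u_t=(\mu(\ln v)_t-P)_x$. Integrate it from $y$ to $x$ and average over $y\in I$. This yields $(\ln v-b)_t+q=P/\mu$, where
\[
b(x,t)=\int_I\Big(\ln v(y,t)+\frac1\mu\int_y^xu(\xi,t)\,d\xi\Big)dy,\qquad q(t)=\frac1\mu\int_IP\,dy.
\]
Equivalently,
\[
(ve^{-b})_t+q\,ve^{-b}=\frac R\mu\,\te e^{-b}.
\]
By \eqref{basic} and \eqref{cell}, $|b|\le C$. By Jensen's inequality and \eqref{cell}, $q\ge(R/\mu)\exp\int_I(\ln\te-\ln v)\ge c$. Solving the linear equation and using $c\le v_0\le C$, we obtain
\begin{equation}\label{rep}
c\,v(x,t)\le G(0,t)+\int_0^tG(s,t)\te(x,s)\,ds\le C\,v(x,t),
\end{equation}
where $G(s,t)=\exp(-\int_s^tq)\le e^{-c(t-s)}$.

By \eqref{root} and \eqref{rep}, $m(t)\le C+C\int_0^tDm\,ds$. Gronwall's inequality and \eqref{basic} give $v\le C$.

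For the lower bound, integrate \eqref{rep} over $I$. Since $\int_Iv\ge\exp\int_I\ln v\ge c$ and $\int_I\te\le C$, we get
\[
G(0,t)+\int_0^tG(s,t)\,ds\ge c_1.
\]
By \eqref{basic} we can fix $L$ so large that $B=\{s\ge0:D(s)>L\}$ has measure at most $c_1/2$. For $s\notin B$, \eqref{log} gives $\te(x,s)\ge c$. As $G\le1$, \eqref{rep} implies
\[
v(x,t)\ge c\Big(G(0,t)+\int_{[0,t]\setminus B}G(s,t)\,ds\Big)\ge c\,c_1/2.
\]
None of the constants depends on $I$. \finish

The next lemma gains a factor $\te^{1/2}$ over the entropy dissipation.

\begin{lemma}\label{key}
We have
\begin{equation}\label{gain}
\int_0^\infty\!\!\int_\Om\Big(\frac{u_x^2}{\te^{1/2}}+\frac{\te_x^2}{\te^{3/2}}\Big)\le C.
\end{equation}
\end{lemma}

\pf In \eqref{id} take $\psi(z)=1/z$ for $z\le4$ and $\psi(z)=1/(2\sqrt z)$ for $z\ge4$. Then
\[
\psi(z)\ge\tfrac12z^{-1/2},\qquad-\psi'(z)\ge\tfrac14z^{-3/2},\qquad z\psi(z)-1=\tfrac12(\sqrt z-2)_+ .
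\]
Also $0\le\int_1^\te(1-\psi)\le\te-\ln\te-1$, so $0\le E_\psi\le C$. By \eqref{hot} with $a=1/2$ and Lemma \ref{vol}, $(\sqrt\te-2)_+^2\le CD(t)$. Hence the right side of \eqref{id} is at most
\[
\frac\mu2\int_\Om\frac{\psi(\te)u_x^2}{v}+C\int_\Om(\sqrt\te-2)_+^2\sqrt\te
\le\frac\mu2\int_\Om\frac{\psi(\te)u_x^2}{v}+CD(t),
\]
where we used $\int_{\{\te>4\}}\sqrt\te\le C$. Absorb the first term, integrate in time, and use \eqref{basic} and $v\le C$. \finish

The derivative estimates and the upper bound of the temperature now come together.

\begin{lemma}\label{deriv}
We have $\te\le C$ on $\overline\Om\times[0,\infty)$, and
\begin{equation}\label{H1}
\sup_{t\ge0}\|(v_x,u_x,\te_x)\|^2+\int_0^\infty\!\!\int_\Om\big(\te v_x^2+u_x^2+\te_x^2+u_{xx}^2+\te_{xx}^2\big)\le C,
\end{equation}
\begin{equation}\label{BV}
\int_0^\infty\Big(\Big|\frac d{dt}\|u_x\|^2\Big|+\Big|\frac d{dt}\|\te_x\|^2\Big|\Big)dt\le C.
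\end{equation}
\end{lemma}

\pf Fix $T>0$ and let $N=\sup_{\Om\times[0,T]}\te$, so that $1\le N<\infty$. In this proof $\iint$ is the integral over $\Om\times(0,T)$, and $\sup_t$ is taken over $[0,T]$. From \eqref{gain},
\begin{equation}\label{start}
\iint\Big(u_x^2+\frac{\te_x^2}{\te}\Big)\le CN^{1/2},\qquad\iint\te_x^2\le CN^{3/2}.
\end{equation}

{\it Step 1.} Let $w=v_x/v$. Then $w_t=(u_x/v)_x$, and \eqref{mom} becomes $\mu w_t-u_t=P_x=R(\te_x-\te w)/v$. Since $u$ vanishes on the boundary, if there is one,
\[
\frac d{dt}\int_\Om\Big(\frac\mu2w^2-uw\Big)+R\int_\Om\frac{\te w^2}{v}
=R\int_\Om\frac{\te_xw}{v}+\int_\Om\frac{u_x^2}{v}.
\]
We use $\te_xw\le\frac12\te w^2+\frac12\te_x^2/\te$ and $|uw|\le\frac\mu4w^2+u^2/\mu$. With \eqref{basic}, \eqref{start} and Lemma \ref{vol}, this gives
\begin{equation}\label{vx}
\sup_t\|v_x\|^2+\iint\te v_x^2\le CN^{1/2}.
\end{equation}

{\it Step 2.} Both \eqref{mom} and \eqref{temp} have the form $\gamma h_t=\nu(h_x/v)_x+f$, with positive constants $\gamma,\nu$ and
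\[
(h,f)=(u,-P_x)\qquad\text{or}\qquad(h,f)=\Big(\te,\frac{\mu u_x^2-R\te u_x}{v}\Big).
\]
On the half-line, $h$ satisfies a constant Dirichlet condition or a homogeneous Neumann condition. So by \eqref{reg}, in all three problems, $\|h_x\|^2$ is absolutely continuous with derivative $-2\int_\Om h_th_{xx}$. Therefore
\begin{equation}\label{par}
\frac\gamma2\frac d{dt}\|h_x\|^2+\nu\int_\Om\frac{h_{xx}^2}{v}=\int_\Om\Big(\nu\frac{h_xv_x}{v^2}-f\Big)h_{xx}.
\end{equation}
By \eqref{sob}, Young's inequality and \eqref{vx}, the right side is bounded in absolute value by
\begin{equation}\label{rhs}
\begin{aligned}
&C\|v_x\|\,\|h_x\|^{1/2}\|h_{xx}\|^{3/2}+\|f\|\,\|h_{xx}\|\\
&\qquad\le\frac\nu2\int_\Om\frac{h_{xx}^2}{v}+CN\|h_x\|^2+C\|f\|^2.
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{X}
\sup_t\|h_x\|^2+\iint h_{xx}^2\le C\Big(1+N\iint h_x^2+\iint f^2\Big).
\end{equation}
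For $h=u$, \eqref{start} and \eqref{vx} give $\iint f^2\le C\iint(\te_x^2+N\te v_x^2)\le CN^{3/2}$. Thus
\begin{equation}\label{ux}
\sup_t\|u_x\|^2+\iint u_{xx}^2\le CN^{3/2}.
\end{equation}
By \eqref{sob}, \eqref{start} and \eqref{ux},
\[
\iint u_x^4\le2\sup_t\|u_x\|^2\Big(\iint u_x^2\Big)^{1/2}\Big(\iint u_{xx}^2\Big)^{1/2}\le CN^{\frac32+\frac14+\frac34}=CN^{5/2}.
\]
For $h=\te$ we therefore have $\iint f^2\le C\iint(u_x^4+N^2u_x^2)\le CN^{5/2}$, and \eqref{X} and \eqref{start} give
\begin{equation}\label{tx}
\sup_t\|\te_x\|^2+\iint\te_{xx}^2\le CN^{5/2}.
\end{equation}

{\it Step 3.} By \eqref{hot} with $a=3/2$ and \eqref{tx},
\[
N^{3/2}\le8+C\sup_t\|\te_x\|\le8+CN^{5/4}.
\]
Hence $N\le C$, independently of $T$. Now \eqref{H1} follows from \eqref{start}, \eqref{vx}, \eqref{ux} and \eqref{tx}. Since $\iint f^2\le C$ in both cases, \eqref{BV} follows from \eqref{par}, \eqref{rhs} and \eqref{H1}. \finish

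The last lemma contains the remaining assertions of Theorem \ref{main}.

\begin{lemma}\label{last}
We have $\te\ge c$ on $\overline\Om\times[0,\infty)$, and \eqref{T2} and \eqref{T3} hold.
\end{lemma}

\pf Since $\mu u_x^2-R\te u_x\ge-R^2\te^2/(4\mu)$ and $v\ge c$, equation \eqref{temp} gives
\[
c_v\te_t-\ka(\te_x/v)_x\ge-c_vA\te^2
\]
for some constant $A$. Fix $t_0>0$. If $t_0\le1$, let $s=0$. Otherwise use \eqref{basic} to choose $s\in(t_0-1,t_0)$ with $D(s)\le C$. By \eqref{data} or \eqref{log}, in both cases $\te(\cdot,s)\ge1/K$, with $K\ge2$ independent of $t_0$.

Let $r(t)=1/(K+A(t-s))$ for $t\ge s$, so that $r'=-Ar^2$. The function $y=r-\te$ satisfies
\[
c_vy_t-\ka(y_x/v)_x\le c_vA(\te^2-r^2),
\]
and the right side is negative where $y>0$. Multiply by $y_+$ and integrate over $\Om$. As $r\le1/2$, the function $y_+$ has bounded support for $s\le t\le t_0$. The boundary term vanishes, because $y_x(0,t)=0$ under \eqref{bc2} and $y_+(0,t)=0$ under \eqref{bc3}. Thus $\|y_+\|$ is nonincreasing. It is zero at $t=s$, so
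\[
\te(\cdot,t_0)\ge r(t_0)\ge\frac1{K+A}.
\]
Together with Lemmas \ref{vol} and \ref{deriv}, this proves \eqref{T1}.

By \eqref{T1} and \eqref{basic}, $\|(v-1,u,\te-1)\|\le C$. By \eqref{T1} and \eqref{H1}, $\int_0^\infty\|v_x\|^2dt\le C$. These two bounds and \eqref{H1} give \eqref{T2}.

Finally, $\frac d{dt}\|v_x\|^2=2\int_\Om v_xu_{xx}$ is integrable on $(0,\infty)$ by \eqref{T2}. In view of \eqref{BV}, the function $\|(v_x,u_x,\te_x)(t)\|^2$ and its derivative are both integrable on $(0,\infty)$, so this function tends to zero. For $g=v-1$, $u$ or $\te-1$, \eqref{sob} then shows that $\|g\|_{L^\infty(\Om)}\to0$. For $2<p<\infty$ we conclude from $\|g\|_{L^p(\Om)}^p\le\|g\|_{L^\infty(\Om)}^{p-2}\|g\|^2$. This proves \eqref{T3}, and with it Theorem \ref{main}. \finish

\end{document}
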